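\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bfm}{\overline{\mathfrak{m}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
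\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Statement}[subsubsection]{Statement}
\theoremstyle{definition}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Problem}[subsection]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Serre relations in characteristic $p$]
{Serre relations in characteristic $p$. Presentations and central
extensions of modular Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Kac--Moody algebras reduced modulo a prime $p$, we decide whether
the Serre relations are defining ones. If the Cartan matrix is not of
finite type, the answer is negative for every $p$, and the algebra is
not even finitely presented. The number of relations needed can grow
exponentially with the degree.

Let the Cartan matrix be symmetrizable, its off-diagonal entries at
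most $M$ in absolute value, where $M\geq1$, and let $p>(M+1)^2$. Then
the Serre relations define the universal central extension of the
derived algebra. Its kernel lies in the degrees divisible by $p$, so
in all other degrees the Gabber--Kac theorem remains true.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is any field of characteristic $p>0$, and
$A=(a_{ij})_{i,j\in I}$ is a generalized Cartan matrix with a finite
index set. The largest of the numbers $1$ and $|a_{ij}|$, where
$i\neq j$, is denoted by $M$.

\subsection{The problem}
The Kac--Moody algebra $\fg$ with Cartan matrix $A$ has an integer
form $\fg_\Z$, due to Tits \cite{Ti}, which generalizes the Chevalley
form. The Lie algebra $\fg_\K=\fg_\Z\otimes\K$ carries the adjoint
representation of the Kac--Moody group over $\K$, and its positive
part $\fn_\K$ is the Lie algebra of the pro-unipotent group of Mathieu
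and Rousseau \cite{Mat,Ro,Ma1}. These Lie algebras are defined by
reduction from characteristic $0$. Can they be defined over $\K$
itself, by the Serre relations, at least for $p$ large? If not, what
is missing?

\subsection{Serre relations: Overview}\mbox{}

$\bullet$ \textbf{Over $\C$}, these relations define the semisimple
finite dimensional Lie algebras (Serre \cite{Se}) and, more generally,
the contragredient Lie algebra of any symmetrizable $A$ (Gabber and
Kac \cite{GK}).

$\bullet$ \textbf{Over $\K$}, the types of $A$ have to be considered
separately.

For $A$ of finite type, only small primes are troublesome. The
exceptional central extensions were found by van der Kallen
\cite{vdK}; see also Remark \ref{smallp}.

For $A$ of affine type, a new effect occurs for all large $p$. The
loop algebra over $R=\K[t,t^{-1}]$ has a central extension by
$\Omega^1_R/dR$, see Kassel \cite{Kas}. This space is infinite
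dimensional because the forms $t^{pn-1}dt$ are not exact. The graded
Lie algebra of the Nottingham group behaves similarly: Caranti
\cite{Ca} found a finite presentation of a central extension of it.

For $A$ of indefinite type, no loop realization is available. If $A$
has an affine principal submatrix, the relations of the corresponding
subalgebra are inherited. Beyond this observation we know of no
earlier result. In particular, we know of none that decides whether
the Serre relations suffice in rank $2$ with $a_{12}a_{21}>4$ and $p$
large, or that bounds what they miss for an indefinite matrix, such as
$E_{10}$.

\subsection{Divided powers}
Both the negative and the positive part of the answer come from the
divided powers $x^{(n)}=x^n/n!$ of the Chevalley generators.

If $x$ and $y$ have divided powers, then $x^p=y^p=0$ modulo $p$.
Conjugating these equalities by $\exp(ty)$ and $\exp(tx)$,
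respectively, we get two expressions of $[x,y]^p$ as a sum of
brackets. Their equality is a relation. To see that it is a new one,
we evaluate the loop cocycle on it. The cocycle is pulled back along a
map of $\fn$ onto the positive part of an affine algebra; such maps
were used by Marquis \cite{Ma2} in his study of Kac--Moody groups.

On the other hand, the \emph{associative} algebra of divided powers
needs only relations of rank two, namely, Lusztig's higher order Serre
relations \cite[\S7.1]{Lu}. Our proof of this auxiliary fact is
modeled on the use of Demazure modules by Kumar \cite{Ku} and Mathieu
\cite{Mat}. For $p$ large, it follows that $\fn_\K$ acts on the Lie
algebra defined by the Serre relations. Hence the missing relations
act by zero, i.e., they are central.

\subsection{Disclaimer}
For $A$ of indefinite type, we give only lower bounds for the number
of relations in a degree divisible by $p$. The positive part of the
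answer is proved only for symmetrizable $A$ and $p>(M+1)^2$.

\subsection{Main results}
For \textbf{any} $p$ and \textbf{any} $A$ not of finite type, neither
$\fg_\K$ nor $\fn_\K$ is finitely presented (Theorem \ref{ThA}).

For $A$ symmetrizable and $p>(M+1)^2$, the Serre relations define a
\textbf{central} extension of $\fg_\K$, which is universal on the
derived algebras. Its kernel lies in the degrees divisible by $p$, and
vanishes if and only if $A$ is of finite type (Theorem \ref{ThB}).

\section{What the Kac--Moody algebra over $\K$ is}

\subsection{Generalities}
Let $\fh_\Z$ be the free abelian group with basis $h_i,d_i$, where
$i\in I$, and let $X=\Hom(\fh_\Z,\Z)$. Define $\alpha_j\in X$ by
$\alpha_j(h_i)=a_{ij}$ and $\alpha_j(d_i)=\delta_{ij}$. Let
$Q=\bigoplus\Z\alpha_i$, let $Q_+$ be its non-negative cone, and $W$
the Weyl group.

For a field $k$, the \emph{Serre algebra} $\fs_k$ is the Lie algebra
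generated by $\fh_k=\fh_\Z\otimes k$ and $e_i,f_i$ with the relations
(here $h,h'\in\fh_k$)
\begin{gather}
[h,h']=0,\quad [e_i,f_j]=\delta_{ij}h_i,\quad
[h,e_j]=\alpha_j(h)e_j,\quad [h,f_j]=-\alpha_j(h)f_j,\label{chev}\\
(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0
\quad\text{for }i\neq j.\label{serre}
\end{gather}
It is $Q$-graded, $\fs_k=\fs_k^-\oplus\fh_k\oplus\fs_k^+$, and
$\fs_k^+$ is defined by the generators $e_i$ and those relations
\eqref{serre} that involve them. The proofs in \cite[\S\S1.2, 3.3]{K}
work over any field.

Set $\fg=\fs_\Q$ and $\fn=\fs_\Q^+$. Let $\cU_\Z$ be the subring of
$U(\fn)$ generated by the $e_i^{(n)}$, and set
$\fn_\Z=\fn\cap\cU_\Z$. Define $\cU^-_\Z$ and $\fn_\Z^-$ similarly.
Then
\[
\fg_\Z=\fn_\Z^-\oplus\fh_\Z\oplus\fn_\Z
\]
is a Lie ring stable under all $(\ad e_i)^{(n)}$ and
$(\ad f_i)^{(n)}$, see \cite{Ti} and \cite[Ch.~7]{Ma1}. Tensoring with
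$\K$ we get $\cU_\K$, $\fn_\K$, $\fg_\K$ and a homomorphism
\[
\varphi\colon\fs_\K\longrightarrow\fg_\K .
\]
Since $\cU_\Z/\fn_\Z$ has no torsion, $\fn_\K\subset\cU_\K$.

\subsection{Warning}
The algebra $\fg_\K$ should not be confused with the contragredient
Lie algebra of the matrix $A\bmod p$. We do not factor out the graded
ideals that meet $\fh_\K$ trivially, so the root multiplicities of
$\fg_\K$ are those of $\fg$. The question whether such ideals exist
(Gabber--Kac simplicity, cf. \cite{Ma2}) is a different one.

\subsection{Known facts}
We use Jacobson's formula \cite[Ch.~V, \S7]{Jac}: In characteristic
$p$, the difference $(\sum u_m)^p-\sum u_m^p$ is a Lie polynomial of
degree $p$ in the $u_m$. We also use basic facts on rational
$\SL(2)$-modules \cite{Jan}, and the next three statements.

\begin{Statement}[{\cite[\S2]{Ro}, \cite[\S8.5]{Ma1}}]\label{expseq}
For any $y\in\fn_\Z$ of degree $\beta$, there are $y^{[m]}\in\cU_\Z$
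of degrees $m\beta$ such that $y^{[0]}=1$, $y^{[1]}=y$, and the series
$G_y(t)=\sum y^{[m]}t^m$ is group-like. In other words,
$\log G_y(t)=ty+\sum_{m\geq2}t^mw_m$ with $w_m\in\fn_{m\beta}$.
\end{Statement}

Let $A$ be symmetrizable and $\lambda\in X$ dominant. Let $L(\lambda)$
be the irreducible $\fg$-module with highest weight vector
$v_\lambda$, and $L_\Z=\cU^-_\Z v_\lambda$. For a word
$\bi=i_1\dots i_N$ in the alphabet $I$, the \emph{Demazure module}
$L_\bi$ is the $\Q$-span of the vectors
$f_{i_1}^{(n_1)}\cdots f_{i_N}^{(n_N)}v_\lambda$. The following are
properties of Kashiwara's global basis at $q=1$.

\begin{Statement}[{\cite{Ka1}, \cite[\S5]{Ka2}, \cite[\S3]{Ka3}}]
\label{kash}
The lattice $L_\Z$ has a basis $\cB$ of weight vectors which, for each
$i\in I$, is partitioned into $i$-strings $(b_0,\dots,b_\ell)$ so
that:

\textup{1)} The span $L^{\geq\ell}$ of the strings with at least
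$\ell+1$ elements is stable under all $e_i^{(n)}$ and $f_i^{(n)}$.
Modulo $L^{\geq\ell+1}$, a string $(b_0,\dots,b_\ell)$ spans the Weyl
module of $\SL(2)$ with highest weight $\ell$, and $b_n=f_i^{(n)}b_0$.

\textup{2)} Each $L_\bi$ is spanned by a subset $\cB_\bi\subset\cB$.
The intersection of $\cB_\bi$ with an $i$-string is empty, or
$\{b_0\}$, or the whole string. The set $\cB_{i\bi}$ is the union of
the $i$-strings that meet $\cB_\bi$.
\end{Statement}

Let now $A$ be of affine type $X_N^{(r)}$, its nodes numbered from $0$
as in \cite{K}, and let $\delta=\sum k_j\alpha_j$ be the null root.
Let $\cL$ be the quotient of $[\fg,\fg]\otimes\C$ by its center.

\begin{Statement}[{\cite[\S\S6.1--6.4, Theorems 7.4, 8.3]{K}}]
\label{aff}
\textup{1)} The algebra $\cL$ is a (twisted) loop algebra.
Multiplication by $t^r$ is a bijective map $T\colon\cL\to\cL$ of
degree $r\delta$ such that $T[u,v]=[Tu,v]$.

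\textup{2)} There is an invariant symmetric form of degree $0$ on
$\cL$ (the normalized form multiplied by $r$) for which all
$c_j=(e_j,f_j)$ are positive integers, $c_0=rk_0$, and $c_i=1$ for
some $i$.
\end{Statement}

\section{The algebra of divided powers}

\subsection{Divided power modules}
A \emph{divided power module} is an $X$-graded space $V$ over $\K$
with operators $E_i^{(n)}$ and $F_i^{(n)}$ of degrees $n\alpha_i$ and
$-n\alpha_i$ subject to the following conditions. The series
$E_i(t)=\sum E_i^{(n)}t^n$ and $F_i(t)=\sum F_i^{(n)}t^n$ have
constant term $1$, and
\begin{gather}
E_i(s)E_i(t)=E_i(s+t),\qquad F_i(s)F_i(t)=F_i(s+t),\label{R1}\\
E_i(s)F_j(t)=F_j(t)E_i(s)\quad\text{for }i\neq j,\label{R2}\\
E_i(s)F_i(t)=F_i(t/z)\,z^{h_i}E_i(s/z),\quad\text{where }z=1+st.
\label{R3}
\end{gather}
Here $z^{h_i}$ acts on $V_\lambda$ as $z^{\lambda(h_i)}$. These
identities hold for the exponentials of $e_i$ and $f_i$ in
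characteristic $0$, as consequences of \eqref{chev}. In terms of
coefficients, \eqref{R3} is Kostant's formula
\begin{equation}\label{kostant}
E_i^{(a)}F_i^{(b)}v=\sum_m\binom{\lambda(h_i)+a-b}{m}
F_i^{(b-m)}E_i^{(a-m)}v\quad\text{for }v\in V_\lambda .
\end{equation}

The module is \emph{integrable} if $E_i(t)v$ and $F_i(t)v$ are
polynomials for all $i$ and $v$. In this case, each $i$ defines a
rational $\SL(2)$-action on $V$, see \cite[II.1.20]{Jan}.

For $i\neq j$, set
\[
S_{ij}^{n,m}(E)=\sum_{s=0}^n(-1)^sE_i^{(n-s)}E_j^{(m)}E_i^{(s)} .
\]
This is the coefficient of $t^nu^m$ in $E_i(t)E_j(u)E_i(-t)$. The
\emph{higher Serre relations} are
\begin{equation}\label{higher}
S_{ij}^{n,m}=0\quad\text{for }m\geq1\text{ and }n>m|a_{ij}|.
\end{equation}
They hold in $\cU_\Z$ by the Leibniz rule, since
$S_{ij}^{n,m}(e)=(\ad e_i)^{(n)}e_j^{(m)}$.

\begin{Lemma}\label{auto}
In any integrable divided power module, both the $E_i^{(n)}$ and the
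$F_i^{(n)}$ satisfy \eqref{higher}.
\end{Lemma}

\begin{proof}
Consider the $i$th $\SL(2)$-action. Any vector lies in a finite
dimensional graded submodule $V'$, and $E_j^{(m)}V'$ lies in another
one, $V''$. By \eqref{R2}, the operator $E_j^{(m)}\in\Hom(V',V'')$ is
a lowest weight vector of weight $ma_{ij}$. The submodule it generates
has no weights greater than $m|a_{ij}|$. This submodule contains
$S_{ij}^{n,m}(E)$, whose weight is $ma_{ij}+2n>m|a_{ij}|$. The
argument for the $F_i^{(n)}$ is symmetric.
\end{proof}

\begin{Proposition}\label{presU}
For $A$ symmetrizable and any $p$, the algebra $\cU_\K$ is defined by
the generators $e_i^{(n)}$, the relations
$e_i^{(a)}e_i^{(b)}=\binom{a+b}{a}e_i^{(a+b)}$ and \eqref{higher}.
Hence $\cU_\K$ and $\cU_\K^-$ act on every integrable divided power
module.
\end{Proposition}

\begin{proof}
We consider the isomorphic algebra $\cU_\K^-$. Let $P_\Z$ be the
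subring generated by the $f_i^{(n)}$ in the free associative
$\Q$-algebra on the $f_i$. Then $P=P_\Z\otimes\K$ is defined by the
first family of relations alone. Let $\Sigma\subset P$ be the ideal
generated by \eqref{higher}. We have to show that the surjection
$P/\Sigma\to\cU_\K^-$ is injective. Fix a dominant $\lambda$.

1) The Verma module of highest weight $\lambda$ over the Lie algebra
defined by \eqref{chev} alone is $(P_\Z\otimes\Q)v_\lambda$. By
\eqref{R2} and \eqref{kostant}, the lattice $P_\Z v_\lambda$ is stable
under the $e_i^{(n)}$. So $Pv_\lambda$ is a divided power module. We
claim that
\[
N=\Sigma v_\lambda+\sum_i\sum_{n>\lambda(h_i)}PF_i^{(n)}v_\lambda
\]
is a submodule. By \eqref{R2} and \eqref{kostant}, it suffices to
apply $E_l^{(a)}$ to the vectors $F_i^{(n)}v_\lambda$, where
$n>\lambda(h_i)$, and to the vectors $S_{ij}^{n,m}(F)w$, where
$w\in Pv_\lambda$ and $n>m|a_{ij}|$.

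For the former, only $l=i$ matters. We get
$\binom{\lambda(h_i)+a-n}{a}F_i^{(n-a)}v_\lambda$, and the coefficient
vanishes if $n-a\leq\lambda(h_i)$.

For the latter, only $l=i$ and $l=j$ matter. Set
$Y(t,u)=F_i(t)F_j(u)F_i(-t)$. From \eqref{R1}--\eqref{R3} we get
\begin{align*}
E_i(s)Y(t,u)&=Y(t/z,\,z^{|a_{ij}|}u)\,E_i(s),&&\text{where }z=1+st,\\
E_j(s)Y(t,u)&=Y(t,\,u/z)\,F_i(t-z^{|a_{ji}|}t)\,z^{h_j}E_j(s/z),
&&\text{where }z=1+su.
\end{align*}
Call a monomial $s^at^nu^m$ \emph{allowed} if $n\leq m|a_{ij}|$.
Products of allowed monomials are allowed. Modulo $\Sigma$, the series
$Y$ contains only allowed monomials, and both substitutions above
preserve this property. In the second line, $t-z^{|a_{ji}|}t$ vanishes
if $a_{ij}=0$ and is a combination of allowed monomials otherwise.
Thus, the right sides applied to $w$ contain only allowed monomials
modulo $\Sigma v_\lambda$. The coefficients of the other monomials on
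the left are the vectors in question, and the claim follows.

2) The module $V=Pv_\lambda/N$ is integrable. Indeed, its weights are
bounded above, and $F_i(t)v_\lambda$ is a polynomial. If $F_i(t)w$ is
a polynomial, then so is
\[
F_i(t)F_j^{(m)}w=\bigl(F_i(t)F_j^{(m)}F_i(-t)\bigr)F_i(t)w .
\]

3) There is a surjection of divided power modules
$V\to L_\Z\otimes\K$. Let $V_\bi$ be the span of the vectors
$F_{i_1}^{(n_1)}\cdots F_{i_N}^{(n_N)}v_\lambda$; it is stable under
all $E_l^{(a)}$. We show, by induction on the length of $\bi$, that
$V_\bi$ maps isomorphically onto the span $\K\cB_\bi$.

Suppose this is so for $\bi$, and fix $i$. List the $i$-strings that
meet $\cB_\bi$ in the order of non-increasing lengths
$\ell_1+1,\ell_2+1,\dots$. By Statement \ref{kash}, the space $V_\bi$
has a filtration $D_1\subset D_2\subset\cdots$, stable under the Borel
subgroup of the $i$th $\SL(2)$, in which $D_s/D_{s-1}$ is either the
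Weyl module of highest weight $\ell_s$ or its highest weight line.

Let $\widehat D_s\subset V$ be the $\SL(2)$-module generated by $D_s$.
Then $\widehat D_s/\widehat D_{s-1}$ is generated by an image of
$D_s/D_{s-1}$, and so its dimension is at most $\ell_s+1$. For a line,
this is the usual bound for highest weight modules. For a Weyl module,
it holds because a map of rational $\SL(2)$-modules that commutes with
the Borel subgroup commutes with $\SL(2)$. The last $\widehat D_s$ is
$V_{i\bi}$, whence
\[
\dim V_{i\bi}\leq\sum_s(\ell_s+1)=|\cB_{i\bi}| .
\]
The image of $V_{i\bi}$ is an $\SL(2)$-submodule of $\K\cB_{i\bi}$ and
contains the first element of each string in $\cB_{i\bi}$. By
descending induction on the length of the string, this image is all of
$\K\cB_{i\bi}$. This completes the inductive step.

4) Every vector of $V$ lies in some $V_\bi$, so
$V\simeq L_\Z\otimes\K$. Given $\mu\in Q_+$, take all $\lambda(h_i)$
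greater than the height of $\mu$. Then
$(P/\Sigma)_{-\mu}=V_{\lambda-\mu}$ maps injectively to
$L_\Z\otimes\K$, and this map factors through $\cU_\K^-$.
\end{proof}

\subsection{The ideal $\fm$}
Let $\fm$ be the smallest subgroup of $\fn_\Z$ which contains all
$e_j$ and is stable under all $(\ad e_i)^{(n)}$. Since
$\fn_\Z\subset\cU_\Z$, it is a graded ideal of $\fn_\Z$. Let $\bfm$ be
the span of its image in $\fn_\K$.

\begin{Lemma}\label{ppower}
For any $A$ and any $u\in\bfm$, we have $u^p\in[\bfm,\bfm]$ in
$\cU_\K$.
\end{Lemma}

\begin{proof}
By Jacobson's formula, the elements with this property form a
subspace. It contains $e_j$, since $e_j^p=p!\,e_j^{(p)}=0$. Let it
contain $u$, and set $u_n=(\ad e_i)^{(n)}u$. Conjugation by
$\sum e_i^{(n)}t^n$ gives
$(\sum u_nt^n)^p=\sum t^n(\ad e_i)^{(n)}(u^p)$. The coefficients of
the right side lie in $[\bfm,\bfm]$. The coefficient of $t^{pn}$ on
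the left is $u_n^p$ modulo $[\bfm,\bfm]$.
\end{proof}

\begin{Lemma}\label{m=n}
If $A$ is symmetrizable, then $\fm=\fn_\Z$.
\end{Lemma}

\begin{proof}
It suffices to show that $\bfm=\fn_\K$ for every $p$. Since
$e_i^{(n)}u=\sum_s\bigl((\ad e_i)^{(s)}u\bigr)e_i^{(n-s)}$, the space
$\bfm\,\cU_\K$ is a two-sided ideal. In the quotient by this ideal,
$e_i^{(n)}=0$ unless $p\mid n$. Therefore the elements $e_i^{(pn)}$
generate the quotient and satisfy the relations of Proposition
\ref{presU} in place of the $e_i^{(n)}$: Use
$\binom{pa+pb}{pa}\equiv\binom{a+b}{a}$ and $S_{ij}^{pn,pm}=0$. So the
quotient is an image of $\cU_\K$ with all degrees multiplied by $p$.

By Lemma \ref{ppower}, the algebra generated by $\bfm$ is spanned by
the ordered monomials with exponents $<p$ in a homogeneous basis of
$\bfm$. Over this algebra, $\cU_\K$ is generated by any graded
complement to $\bfm\,\cU_\K$. Set $n_\alpha=\dim\fn_\alpha$ and
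$m_\alpha=\dim\bfm_\alpha\leq n_\alpha$. We obtain the coefficientwise
inequality of characters
\[
\prod_\alpha\frac1{(1-q^\alpha)^{n_\alpha}}\leq
\prod_\alpha\frac{(1+q^\alpha+\dots+q^{(p-1)\alpha})^{m_\alpha}}
{(1-q^{p\alpha})^{n_\alpha}} .
\]
The left side is obtained from the right one by replacing each
$m_\alpha$ with $n_\alpha$. Hence $m_\alpha=n_\alpha$ for all
$\alpha$.
\end{proof}

\section{Defining relations in characteristic $p$}

\subsection{Notation}
We say that $A$ \emph{dominates} a generalized Cartan matrix $A'$ with
index set $I'\subset I$ if $|a'_{ij}|\leq|a_{ij}|$ for all
$i,j\in I'$. The objects attached to $A'$ are marked with a prime, and
$Q'$ is regarded as a sublattice of $Q$. Sending $e_i$ to $e_i$ for
$i\in I'$, and to $0$ otherwise, we get a graded homomorphism
$\pi\colon\fn\to\fn'$. It maps $\cU_\Z$ onto $\cU'_\Z$, so
$\pi(\fn_\Z)\subset\fn'_\Z$ and $\pi(\fm)=\fm'$.

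Recall that $\dim H_2(\fn_\K)_\nu$, for trivial coefficients, is the
number of relations of degree $\nu$ in a minimal homogeneous
presentation of $\fn_\K$.

\begin{Theorem}\label{ThA}
Let $p$ be any prime, and let $A$ be not of finite type.

\textup{1)} The matrix $A$ dominates an affine matrix. For any such
matrix, of type $X_N^{(r)}$ and with null root $\delta$, we have
\[
H_2(\fn_\K)_{prn\delta}\neq0\quad\text{for every $n>0$ prime to $p$.}
\]

\textup{2)} No $\Z$-graded Lie algebra whose positive part is
$\fn_\K$, graded by height, is finitely presented. In particular,
$\fn_\K$ and $\fg_\K$ are not finitely presented.

\textup{3)} If $A$ dominates
$\left(\begin{smallmatrix}2&-2&-2\\-2&2&0\\-2&0&2
\end{smallmatrix}\right)$,
and $n>0$ is odd and prime to $p$, then $\fn_\K$ needs at least
$2^{(n+1)/2}/n$ relations of height $2pn$.
\end{Theorem}

\begin{Theorem}\label{ThB}
Let $A$ be symmetrizable and $p>(M+1)^2$. Let $\fz$ be the kernel of
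$\varphi\colon\fs_\K\to\fg_\K$.

\textup{1)} The map $\varphi$ is onto, and $\fz$ is central in
$\fs_\K$. The degrees of $\fz$ are non-zero and lie in $pQ$; the
positive ones form a $W$-invariant set.

\textup{2)} The algebra $[\fs_\K,\fs_\K]$ is the universal central
extension of $[\fg_\K,\fg_\K]$. Thus $H_2([\fg_\K,\fg_\K])\simeq\fz$.

\textup{3)} If $\nu\in Q_+$ is not the degree of a Serre relation,
then $H_2(\fn_\K)_\nu\simeq\fz_\nu$. The space $\fz$ is zero for $A$
of finite type, and infinite dimensional otherwise.
\end{Theorem}

For a simply laced matrix, e.g., for $E_{10}$, the condition on $p$
reads $p\geq5$. Comparing dimensions over $\Q$ and over $\F_p$, we get
the following.

\begin{Corollary}
Let $A$ be symmetrizable and not of finite type. For every prime
$p>(M+1)^2$, the Lie ring defined over $\Z$ by \eqref{chev} and
\eqref{serre} has $p$-torsion in infinitely many degrees, and all
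these degrees lie in $pQ$.
\end{Corollary}

\subsection{The shape of the new relations}
By Jacobson's formula, there is a Lie polynomial $J$ over $\F_p$ such
that, in the free associative algebra,
\begin{equation}\label{J}
\text{the coefficient of $t^p$ in }
\Bigl(\sum_{m\geq0}z_mt^m\Bigr)^p
\text{ equals } z_1^p+J(z_0,\dots,z_p).
\end{equation}
Each monomial of $J$ has $p$ letters, and their indices add up to $p$.

\begin{Example}
Let $a_{12},a_{21}\leq-2$. Set $y_m=(\ad e_1)^{(m)}e_2$ and
$x_m=(\ad e_2)^{(m)}e_1$. The relation of degree
$p(\alpha_1+\alpha_2)$ constructed in \S\ref{proofA} is
\[
J(x_0,\dots,x_p)+J(y_0,\dots,y_p)=0 .
\]
Under the assumptions of Theorem \ref{ThB}, only the terms with
$m\leq M$ occur, and the left side is a non-zero central element of
$\fs_\K$.
\end{Example}

\begin{Remark}\label{smallp}
Theorem \ref{ThB} needs some restriction on $p$. For $p=2$ and type
$A_3$, the relation $[[e_1,e_2],[e_2,e_3]]=0$ does not follow from the
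Serre relations, see \cite{BGLL}. Its degree is not in $2Q$, so its
left side is not central in $\fs_\K$.
\end{Remark}

\begin{Problem}
Find $\dim\fz_\nu$ for $A$ of indefinite type. Is its growth always
exponential?
\end{Problem}

\section{Proofs for any $p$: Theorem \ref{ThA}}\label{proofA}

We construct cycles, then cocycles, and then pair them. Here and
below, elements of $\fn_\Z$ and their images in $\fn_\K$ are denoted
by the same letters.

\subsection{The cycles}
Write $J=\sum_s[P_s,R_s]$, where $P_s$ and $R_s$ are integer multiples
of Lie monomials. By \eqref{J}, the part of $J$ which involves only
$z_0,z_1,z_2$ is invariant under the exchange of $z_0$ and $z_2$. For
$p$ odd, we average over this exchange, so that the terms of this part
come in pairs obtained from each other by the exchange.

Let $x=e_i$, and let $y\in\fm$ be of degree $\beta$. Using Statement
\ref{expseq}, define $x_m,y_m\in\fn_\Z$ by
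\[
\sum x_mt^m=G_y(t)\,x\,G_y(t)^{-1},\qquad y_m=(\ad x)^{(m)}y .
\]
By Lemma \ref{ppower}, we have $y^p=\sum_k[u_k,v_k]$ modulo $p$ for
some homogeneous $u_k,v_k\in\fm$. Set
\[
\eta=\sum_k\sum_{m=0}^p(\ad x)^{(m)}u_k\wedge(\ad x)^{(p-m)}v_k ,
\]
and let $[\eta]$ be its image under the bracket. Conjugate $x^p=0$ by
$G_y(t)$, conjugate $y^p=\sum[u_k,v_k]$ by $\sum x^{(m)}t^m$, and take
the coefficients of $t^p$. In $\cU_\K$, we get
\[
x_1^p+J(x_\bullet)=0,\qquad y_1^p+J(y_\bullet)=[\eta].
\]
Since $x_1=[y,x]=-y_1$, the sum of the $p$th powers vanishes. So
\[
\zeta(x,y)=\sum_sP_s(x_\bullet)\wedge R_s(x_\bullet)
+\sum_sP_s(y_\bullet)\wedge R_s(y_\bullet)-\eta
\]
is a $2$-cycle of $\fn_\K$ of degree $p(\alpha_i+\beta)$.

\subsection{The cocycles}\label{data}
Let $A$ dominate a symmetrizable matrix $A'$, and let $\mu\in Q'_+$ be
not a multiple of a simple root. Consider the following data:
\begin{itemize}
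\item an invariant symmetric bilinear form $B$ on $\fn'\otimes\C$ of
degree $p\mu$, i.e., such that $B(\fn'_\gamma,\fn'_{\gamma'})=0$
unless $\gamma+\gamma'=p\mu$;
\item an additive map $\partial\colon Q'\to\Q$ such that
$n=\partial(\mu)$ is an integer.
\end{itemize}
We let $\partial$ act on $\fn'_\gamma$ as the scalar
$\partial(\gamma)$. Assume that
\begin{equation}\label{integral}
B(e_j,\fn'_\Z)\subset\Z\quad\text{and}\quad
\partial(\alpha_j)B(e_j,\fn'_\Z)\subset\Z\quad\text{for all }j\in I'.
\end{equation}
Set $\omega(u,v)=B(\partial u,v)$. The operator $g=\exp(t\ad e_j)$
preserves $B$ and satisfies
$\partial g=g\partial+t\,\partial(\alpha_j)\,g\ad e_j$. Therefore
\begin{equation}\label{gomega}
\omega(gu,gv)=\omega(u,v)+t\,\partial(\alpha_j)B(e_j,[u,v]).
\end{equation}

\begin{Lemma}\label{cocycle}
The form $\omega$ takes integer values on $\fn'_\Z$. Its reduction
modulo $p$ is an alternating $2$-cocycle on $\fn'_\K$.
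\end{Lemma}

\begin{proof}
Consider the $u\in\fn'_\Z$ such that $B(u,\fn'_\Z)\subset\Z$,
$\omega(u,\fn'_\Z)\subset\Z$, and $B(u,u)\in2\Z$. They form a
subgroup. It contains the $e_j$ by \eqref{integral} and because
$B(e_j,e_j)=0$.

Let it contain $u$, and write $gu=\sum u_mt^m$. Then $u_m$ has the
first property since $B(gu,v)=B(u,g^{-1}v)$. It has the second one by
\eqref{gomega} with $g^{-1}v$ in place of $v$. It has the third one,
as the coefficient of $t^{2m}$ in $B(gu,gu)=B(u,u)$ shows. By Lemma
\ref{m=n}, our subgroup is all of $\fn'_\Z$.

We have $B(\partial u,v)+B(u,\partial v)=pnB(u,v)$. Hence, for any
$u,v,w\in\fn'_\Z$,
\begin{gather*}
\omega(u,u)=\tfrac12\,pnB(u,u)\in p\Z,\\
\omega([u,v],w)+\omega([v,w],u)+\omega([w,u],v)=2pnB([u,v],w)\in p\Z.
\qedhere
\end{gather*}
\end{proof}

Let $e,h,f$ be the standard basis of $\fsl(2)$, regarded as
$2\times2$ matrices.

\begin{Lemma}\label{pairing}
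In the setting of subsection \ref{data}, let $x=e_i$, where $i\in I'$,
and let $y\in\fm$ be of degree $\beta=\mu-\alpha_i$. Suppose that $B$
is the pull-back of a bilinear form on a Lie algebra $\fa$ under a
homomorphism $\rho\colon\fn'\to\fa$ which vanishes in the degrees
$m\beta$ for $m\geq2$. Suppose also that there is a homomorphism
$\iota\colon\fsl(2)\otimes\Q[\tau]\to\fa$ such that
\[
\iota(e)=\rho\pi(x),\qquad\iota(\tau f)=\rho\pi(y),
\]
and that the pull-back of the form under $\iota$ is $c$ times the
coefficient of $\tau^p$ in $\tr(uv)$, where $c\in\Z$. Then
$\omega(\pi\zeta(x,y))=-cn$ in $\K$.
\end{Lemma}

\begin{proof}
The right side of \eqref{gomega} has no term with $t^p$, so
$\omega(\pi\eta)=0$.

By the assumption on $\rho$, we have
$\rho\pi(\log G_y(t))=t\rho\pi(y)$. Hence $\rho\pi$ sends
\[
(y_0,y_1,y_2)\mapsto\iota(\tau f,\ \tau h,\ -\tau e),\qquad
(x_0,x_1,x_2)\mapsto\iota(e,\ -\tau h,\ -\tau^2f),
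\]
and it kills $x_m$ and $y_m$ for $m\geq3$. So only the terms
$[P_s,R_s]$ in the letters $z_0,z_1,z_2$ contribute, and all sums
below run over these terms.

Let $l_s$ be the number of letters in $P_s$, let $w_s$ be the sum of
their indices, and set
\[
\theta_s=\tr\bigl(P_s(f,h,-e)\,R_s(f,h,-e)\bigr).
\]
The triple $(e,-h,-f)$ is conjugate to $(f,h,-e)$, so it gives the
same trace. The degree of $P_s(y_\bullet)$ is $l_s\beta+w_s\alpha_i$,
and that of $P_s(x_\bullet)$ is $l_s\alpha_i+w_s\beta$. The sum of
these degrees is $(l_s+w_s)\mu$. Therefore
\[
\omega(\pi\zeta(x,y))=cn\sum_s(l_s+w_s)\theta_s .
\]

It remains to compute this sum modulo $p$. The square of the matrix
$f+th-t^2e$ is zero, so $J(f,h,-e,0,\dots,0)=-h^p$ by \eqref{J}. Let
$\varepsilon$ be the diagonal matrix with entries $1,0$. The matrices
$f,h,-e$ are eigenvectors of $\ad\varepsilon$ with eigenvalues
$-1,0,1$. Hence
\[
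\sum_s(w_s-l_s)\theta_s=\tr\bigl(\varepsilon\cdot(-h^p)\bigr)=-1 .
\]
Finally, $2\sum l_s\theta_s=0$. This is clear for $p=2$. For $p$ odd,
the exchange of $z_0$ and $z_2$ replaces $(f,h,-e)$ by $-(e,-h,-f)$.
So it keeps $l_s$ and multiplies $\theta_s$ by $(-1)^p=-1$, and the
paired terms cancel. Thus $\sum(l_s+w_s)\theta_s=-1$.
\end{proof}

\subsection{Proof of part 1)}
Suppose that an indecomposable matrix dominates no affine matrix. We
exclude the affine diagrams one after another.
\begin{itemize}
\item The diagram is a tree (by $A_l^{(1)}$), and always
$a_{ij}a_{ji}\leq3$ (by $A_1^{(1)}$ and $A_2^{(2)}$).
\item If it has a triple edge, it is $G_2$ (by $G_2^{(1)}$ and
$D_4^{(3)}$).
\item It has at most one double edge (by $C_l^{(1)}$, $D_{l+1}^{(2)}$
and $A_{2l}^{(2)}$). If it has one, it is a path (by $B_l^{(1)}$ and
$A_{2l-1}^{(2)}$), and then it is $B_l$, $C_l$ or $F_4$ (by
$F_4^{(1)}$ and $E_6^{(2)}$).
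\item If it is simply laced, it is $A_l$, $D_l$ or $E_{6,7,8}$ (by
$D_l^{(1)}$ and $E_{6,7,8}^{(1)}$).
\end{itemize}
So such a matrix is of finite type. This proves the first claim.

Let $A'$ be an affine matrix dominated by $A$, and apply Statement
\ref{aff} to it. We first normalize $T$. This operator is self-adjoint
because $\cL$ is perfect and
\[
(T[u,v],w)=(u,T[v,w])=([u,v],Tw).
\]
Let $\sigma$ be the Chevalley involution, $\sigma e_j=-f_j$. The
operator $\sigma T\sigma T$ has degree $0$ and commutes with $\ad\cL$.
It multiplies each $e_j$ and each $f_j$ by a scalar. Two generators
with a non-zero bracket get the same scalar, so the operator is
scalar. Rescaling $T$, we may assume that $\sigma T\sigma=T^{-1}$.

The automorphisms $\exp(\ad e_j)\exp(-\ad f_j)\exp(\ad e_j)$ preserve
$\fg'_\Z$ and the form, and commute with $\sigma$. Hence, if $\gamma$
is a real root of the same length as $\alpha_j$, the generators of the
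group $(\fg'_\Z)_\gamma\simeq\Z$ are the two vectors $u\in\cL_\gamma$
such that $(u,\sigma u)=-c_j$. For any $m>0$, the vector $T^mf_j$ has
this property. Thus
\begin{equation}\label{lattice}
(\fn'_\Z)_{rm\delta-\alpha_j}=\Z\,T^mf_j .
\end{equation}

Now fix $n$ prime to $p$, and set
\[
\mu=rn\delta,\qquad B(u,v)=(T^{-pn}u,v),\qquad
\partial(\alpha_0)=1/c_0,\qquad\partial(\alpha_j)=0\text{ for }j\neq0.
\]
The form $B$ is symmetric, invariant and of degree $p\mu$. We have
$\partial(\mu)=n$, since $c_0=rk_0$. By \eqref{lattice}, we have
$B(e_j,\fn'_\Z)=c_j\Z$, so \eqref{integral} holds.

Take $i$ with $c_i=1$, and $x=e_i$. By \eqref{lattice} and Lemma
\ref{m=n}, the vector $T^nf_i$ lies in $\fm'=\pi(\fm)$. Let $y\in\fm$
be a homogeneous preimage of it. Its degree $\beta$ is a real root of
$A'$, so $\fn'_{m\beta}=0$ for $m\geq2$. Let $\rho$ be the inclusion
$\fn'\subset\cL$. Identify $\fsl(2)$ with the span of $e_i,h_i,f_i$,
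and set $\iota(\tau^mu)=T^{nm}u$. Lemma \ref{pairing} applies with
$c=1$. So the cocycle $\pi^*\omega$ takes the value $-n\neq0$ on the
cycle $\zeta(x,y)$ of degree $prn\delta$.\qed

\subsection{Proof of part 2)}
Let $\fa$ be a finitely presented $\Z$-graded Lie algebra with
$\fa_{>0}=\fn_\K$. It has a finite presentation with homogeneous
generators and relations. By part 1), there are a $2$-cycle $\zeta$
and a $2$-cocycle $\omega$ of $\fn_\K$ such that $\omega(\zeta)\neq0$
and the height $D$ of $\zeta$ exceeds the degrees of all these
generators and relations.

Consider the coinduced module $C=(U(\fa)/\fn_\K U(\fa))^*$, and let
$\ev\colon C\to\K$ be the evaluation at $1$. The space
$U(\fa)/\fn_\K U(\fa)$ lies in the degrees $\leq0$. Let $C_{D+j}$ be
the dual of its component of degree $-j$. Then $C=\prod_{m\geq D}C_m$
and $\fa_lC_m\subset C_{m+l}$.

By Shapiro's lemma, there is a cocycle $\psi\colon\Lambda^2\fa\to C$
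such that $\ev\circ\psi$ is cohomologous to $\omega$ on $\fn_\K$. The
degree-preserving component $\psi_0$ of $\psi$ is also a cocycle, and
$\ev\psi_0(\zeta)=\omega(\zeta)\neq0$. It defines a graded extension
of $\fa$ whose kernel lies in the degrees $\geq D$. Homogeneous lifts
of the generators of $\fa$ satisfy its relations, for reasons of
degree. So the extension splits, $\ev\circ\psi_0$ is a coboundary on
$\fn_\K$, and $\ev\psi_0(\zeta)=0$. This is a contradiction.\qed

\subsection{Proof of part 3)}
Let $A'$ be the $3\times3$ matrix of the statement, with
$I'=\{0,1,2\}$. Let $R$ be the free associative ring on $u_1,u_2$, and
$\fa=\mathfrak{gl}(2;R\otimes\Q)$. The formulas
\[
\rho(e_0)=e,\qquad\rho(e_1)=u_1f,\qquad\rho(e_2)=u_2f
\]
respect the Serre relations, since these three matrices have square
zero and the last two commute. The map $\rho$ sends $\cU'_\Z$ to
matrices over $R$.

The operator $(\ad u_jf)^{(2)}(\ad e)^{(2)}$ sends $wf$ to $u_jwu_jf$.
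So, for each of the $2^{(n+1)/2}$ palindromes $w$ of length $n$ in
$u_1,u_2$, there is a homogeneous $y_w\in\fm$ of height $2n-1$ such
that $\rho\pi(y_w)=wf$.

Let $B_w(u,v)$ be the coefficient of the cyclic word $w^p$ in the
class of $\tr(\rho(u)\rho(v))$ modulo commutators. Set
$\partial(\alpha_0)=1$ and $\partial(\alpha_1)=\partial(\alpha_2)=0$.
These data satisfy the conditions of subsection \ref{data} with
$\mu=\alpha_0+\deg y_w$, and give a cocycle $\omega_w$.

The value $\omega_w(\pi\zeta(e_0,y_{w'}))$ is zero if
$\deg y_w\neq\deg y_{w'}$. Otherwise Lemma \ref{pairing} applies, with
$\iota$ given by $\tau\mapsto w'$. In both cases, the value is $-n$ if
$w'$ is a cyclic permutation of $w$, and $0$ if it is not. Each word
has at most $n$ cyclic permutations. So at least $2^{(n+1)/2}/n$ of
these cycles are linearly independent in $H_2(\fn_\K)$.\qed

\section{Proofs for $p>(M+1)^2$: Theorem \ref{ThB}}

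The algebra $\fg_\K$ is an integrable divided power module with
respect to the operators $(\ad e_i)^{(n)}$ and $(\ad f_i)^{(n)}$. We
lift them to $\fs_\K$.

\begin{Lemma}\label{lift}
If $p>(M+1)^2$, then $\fs_\K$ is an integrable divided power module in
which $E_i^{(1)}=\ad e_i$ and $F_i^{(1)}=\ad f_i$, and $\varphi$ is a
map of divided power modules.
\end{Lemma}

\begin{proof}
Fix $i$. Set $D=\ad e_i$ and $\epsilon=\sum_{m<p}t^mD^m/m!$. Say that
$v\in\fs_\K$ has \emph{order at most $a$} if $D^{a+1}v=0$. Let $u$ and
$v$ have orders at most $a$ and $b$, where $a+b<p$. By the Leibniz
rule, $[u,v]$ has order at most $a+b$, and
$\epsilon[u,v]=[\epsilon u,\epsilon v]$.

The orders of the generators are bounded as follows (here $j\neq i$):
\[
\begin{array}{c|ccccc}
\text{generator}&e_i&f_j&h\in\fh_\K&f_i&e_j\\ \hline
\text{order at most}&0&0&1&2&M
\end{array}
\]
Add up these bounds over the letters of a monomial that occurs in a
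defining relation. The sum is at most $M+2$ for \eqref{chev}, at most
$M(M+2)$ for the Serre relations among the $e_j$, and at most $2(M+1)$
for those among the $f_j$. All three numbers are at most $(M+1)^2<p$.
So the images of the generators under $\epsilon$ satisfy the defining
relations, and they define a homomorphism of Lie algebras
\[
E_i(t)\colon\fs_\K\longrightarrow\fs_\K[t].
\]
Its coefficient of $t^n$ has degree $n\alpha_i$. Its coefficient of
$t$ is a derivation which agrees with $\ad e_i$ on the generators, and
hence everywhere. Define $F_i(t)$ similarly. The map $\varphi$
intertwines these homomorphisms with the exponentials on $\fg_\K$,
since it does so on the generators.

Both sides of each identity \eqref{R1}--\eqref{R3} are homomorphisms
of Lie algebras, so it suffices to compare them on the generators.

For \eqref{R1} and \eqref{R3}, consider the sum of the components of
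$\fs_\K$ of degrees in $\Z\alpha_i$ and $\pm\alpha_j+\Z\alpha_i$,
where $j\neq i$. It contains the generators and is stable under all
$E_i^{(n)}$ and $F_i^{(n)}$. It is spanned by $\fh_\K$, $e_i$, $f_i$,
and the vectors $(\ad e_i)^me_j$ and $(\ad f_i)^mf_j$, where
$m\leq|a_{ij}|<p$. These vectors are non-zero in $\fg_\K$, as one sees
by applying $(\ad f_i)^m$ and $(\ad e_i)^m$, respectively. So
$\varphi$ is injective on this subspace, and the identities follow
from those in $\fg_\K$.

For \eqref{R2}, note that $E_i(s)$ fixes $f_j$, and so commutes with
$\ad f_j$. Similarly, $F_j(t)$ commutes with $\ad e_i$. Since
$[e_i,f_j]=0$, both sides of \eqref{R2} send a generator $v$ to
\[
\sum_{a,b<p}\frac{s^at^b}{a!\,b!}(\ad e_i)^a(\ad f_j)^bv .\qedhere
\]
\end{proof}

\subsection{Proof of part 1)}
By Lemma \ref{lift}, the image of $\varphi$ is stable under the
divided powers. So it contains $\bfm$, which is $\fn_\K$ by Lemma
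\ref{m=n}. Similarly, it contains $\fn_\K^-$. Thus $\varphi$ is onto.

The kernel is graded and meets $\fh_\K$ trivially. Let
$z\in\fz\cap\fs_\K^+$, and write $z=\Phi(e_i\mid i\in I)$ for a Lie
polynomial $\Phi$. Then $\Phi(e_i\mid i\in I)=0$ in $\fn_\K$, and
hence in $\cU_\K$. By Lemma \ref{lift} and Proposition \ref{presU},
the algebra $\cU_\K$ acts on $\fs_\K$ so that $e_i$ acts as $\ad e_i$.
Therefore
\[
\ad z=\Phi(\ad e_i\mid i\in I)=0 .
\]
The same argument applies to $\fs_\K^-$, so $\fz$ is central. In
particular, $\fz$ commutes with all the $d_i$. This means that its
degrees lie in $pQ$.

The kernel is stable under each of the $\SL(2)$-actions, so the set of
its degrees is $W$-invariant. None of these degrees is a multiple of a
simple root, and each lies in $Q_+$ or $-Q_+$. Hence a simple
reflection takes a positive degree to a positive one.\qed

\subsection{Proof of part 2)}
Let $\fa$ be the Lie algebra generated by the $e_i,f_i,h_i$ with the
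relations \eqref{chev} and \eqref{serre}, the $d_i$ being omitted.
Then $\fs_\K$ is the semidirect sum of $\fa$ and the span of the
$d_i$. Since $p$ is odd, $\fa$ is perfect, so $\fa=[\fs_\K,\fs_\K]$.
In view of part 1), it remains to show that every central extension
$\widehat\fa\to\fa$ splits.

For $u,v\in\fa$, let $\{u,v\}\in\widehat\fa$ be the bracket of any
lifts of $u$ and $v$. The algebra $\fa$ acts on $\widehat\fa$. By the
Jacobi identity, if $u$ and $v$ are eigenvectors of $h_l$, then so is
$\{u,v\}$, and the eigenvalues add up. Set
\[
\widehat h_i=\{e_i,f_i\},\qquad\widehat e_i=\tfrac12\{h_i,e_i\},\qquad
\widehat f_i=-\tfrac12\{h_i,f_i\}.
\]
These lifts satisfy all the relations \eqref{chev} in which an $h_l$
occurs. The remaining relations are $[e_i,f_j]=0$ and \eqref{serre},
where $i\neq j$. Their left sides, evaluated on the lifts, are central
elements of $\widehat\fa$. They are also eigenvectors of $h_i$ with
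eigenvalues $\pm(2-a_{ij})$, which are non-zero since $M+2<p$. So they
vanish, and the extension splits.\qed

\subsection{Proof of part 3)}
Write $\fn_\K=\mathfrak f/\mathfrak r$, where $\mathfrak f$ is the
free Lie algebra on the $e_i$. Let $\mathfrak r_0\subset\mathfrak r$
be the ideal generated by the Serre relations. Then
$\mathfrak r/\mathfrak r_0=\fz\cap\fs_\K^+$ is central, so
$[\mathfrak f,\mathfrak r]\subset\mathfrak r_0$. If $\nu$ is not the
degree of a Serre relation, then
$(\mathfrak r_0)_\nu\subset[\mathfrak f,\mathfrak r]$. By Hopf's
formula,
\[
H_2(\fn_\K)_\nu=(\mathfrak r/[\mathfrak f,\mathfrak r])_\nu
=(\mathfrak r/\mathfrak r_0)_\nu=\fz_\nu .
\]

If $A$ is of finite type, the longest element of $W$ sends $Q_+$ to
$-Q_+$. By part 1), the space $\fz$ then has no positive degrees, and
by symmetry it has no negative ones. If $A$ is not of finite type,
then $\fz_{prn\delta}\neq0$ for all $n>0$ prime to $p$, by Theorem
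\ref{ThA}.\qed

\end{document}
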